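\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}
\let\eps=\varepsilon
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gnp}{G_{n,p}}
\DeclareMathOperator{\codeg}{codeg}

\title[Sharp thresholds for clique factors]{Sharp thresholds for clique factors in randomly perturbed graphs at the transition points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $3\le s<r$, and let $G$ be an $n$-vertex graph with minimum degree at least $(1-s/r)n$. Antoniuk, Kam\v cev, Reiher and Tukara showed that $G\cup\Gnp$ has a $K_r$-factor with high probability when $p$ is a large multiple of $n^{-2s/(s^2+s-2)}$. We prove that this threshold is sharp. We determine its leading constant for every even $s$ and for $s\in\{3,5\}$, in terms of the edge generating function of the triangle-free graphs on $s+1$ vertices. For odd $s\ge7$ we determine it up to a factor $1+10^{-22}$, and the remaining gap is tied to the Zarankiewicz problem.

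The main ingredient is an inequality of Sidorenko type which holds on average over triangle-free graphs, even in polynomially sparse host graphs.
\end{abstract}

\maketitle

\section{Introduction}

In the randomly perturbed model of Bohman, Frieze and Martin~\cite{bfm}, the edges of the binomial random graph $\Gnp$ are added to a deterministic graph $G$ on the same $n$ vertices. We ask how large $p$ must be so that, whenever $\delta(G)\ge\alpha n$, the graph $G\cup\Gnp$ has a $K_r$-factor with high probability (w.h.p.). We always assume that $r$ divides $n$.

For $\alpha\ge1-1/r$ the Hajnal--Szemer\'edi theorem~\cite{hs} makes the random edges unnecessary. For $\alpha=0$ the order of the threshold was found by Johansson, Kahn and Vu~\cite{jkv}, and the sharp threshold follows from work of Kahn~\cite{kahn}, Riordan~\cite{riordan} and Heckel~\cite{heckel}. For $1-\frac sr<\alpha<1-\frac{s-1}r$ the threshold has order $n^{-2/s}$, by results of Balogh, Treglown and Wagner~\cite{btw} and Han, Morris and Treglown~\cite{hmt}.

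The \emph{transition points} $\alpha=1-s/r$ behave differently. For $s=2$ the threshold has order $(\log n)/n$, as was first shown for triangles by B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{bpss}. This case is governed by isolated vertices of the random graph, and we do not consider it here. For $s\ge3$, put
\[
\varphi=\varphi(s)=\frac{2s}{(s-1)(s+2)}.
\]
Antoniuk, Kam\v cev and Reiher~\cite{akr} proved the lower bound in the next theorem, and the upper bound for $s\ge r/2$. The upper bound for all $s$ is due to Antoniuk, Kam\v cev, Reiher and Tukara~\cite{akrt}.

\begin{thm}[\cite{akr,akrt}]\label{t:old}
Let $3\le s<r$. There is $C>0$ such that, if $\delta(G)\ge(1-s/r)n$ and $p=Cn^{-\varphi}$, then w.h.p.\ $G\cup\Gnp$ has a $K_r$-factor. For every $\eps>0$ there are $c>0$ and a graph $G$ of this minimum degree for which the probability of a $K_r$-factor at $p=cn^{-\varphi}$ is below $\eps$.
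\end{thm}

Our aim is to close the gap between $c$ and $C$. (For Hamilton cycles in perturbed sparse graphs, such a gap was recently closed by Ma and Yan~\cite{my}.) Throughout the paper,
\[
k=s+1\qquad\text{and}\qquad\kappa=\binom k2 .
\]
Let $\cF_k$ be the set of triangle-free graphs on $[k]$, with the copies of $K_{k/2,k/2}$ left out when $k$ is even. Define
\[
Z_k(x)=\sum_{F\text{ triangle-free on }[k]}x^{e(F)},\qquad Z_k^*(x)=\sum_{F\in\cF_k}x^{e(F)}.
\]
Let $\zeta$ and $\zeta^*$ be the minima of $Z_k(x)/x$ and $Z_k^*(x)/x$ over $x>0$, and set
\[
c_s=(k!/\zeta)^{1/(\kappa-1)},\qquad c_s^*=(k!/\zeta^*)^{1/(\kappa-1)} .
\]
Thus $c_s\le c_s^*$, with equality when $s$ is even.

\begin{thm}\label{t:main}
For all integers $3\le s<r$ there is a function $\hat p=\hat p(n)$ such that the following holds for every $\eps>0$.
\begin{enumerate}
\item If $\delta(G)\ge(1-s/r)n$ and $p\ge(1+\eps)\hat p$, then w.h.p.\ $G\cup\Gnp$ has a $K_r$-factor.
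\item There is a graph $G$ with $\delta(G)\ge(1-s/r)n$ such that, for $p\le(1-\eps)\hat p$, w.h.p.\ $G\cup\Gnp$ has no $K_r$-factor.
\item If $s$ is even or $s\in\{3,5\}$, then one can take $\hat p=c_s^*\,(sn/r)^{-\varphi}$.
\item If $s\ge7$ is odd, then $c_s-o(1)\le\hat p\cdot(sn/r)^{\varphi}\le c_s^*+o(1)$, and $c_s^*<(1+10^{-22})c_s$.
\end{enumerate}
\end{thm}

The first three cases are listed below. For example, the sharp threshold for $K_4$-factors at minimum degree $n/4$ is $(1.312\ldots)\,n^{-3/5}$.

\begin{center}\small
\begin{tabular}{|c|c|l|c|}\hline
$s$&$\varphi$&$Z_k^*(x)$&$c_s^*\approx$\\\hline
3&$3/5$&$1+6x+15x^2+16x^3$&1.104\\
4&$4/9$&$1+10x+45x^2+110x^3+140x^4+72x^5+10x^6$&1.188\\
5&$5/14$&$1+15x+105x^2+435x^3+1125x^4+1773x^5+1560x^6+660x^7+105x^8$&1.231\\\hline
\end{tabular}
\end{center}

For odd $s\ge7$ we do not determine the constant exactly. Our construction attains $c_s^*$ whenever there are sufficiently dense and quasirandom $K_{k/2,k/2}$-free graphs, in the sense of Lemma~\ref{l:host}. Projective planes and Brown's graphs~\cite{brown} supply them for $s=3$ and $s=5$. For $s=7$ one would need $K_{4,4}$-free graphs with $N$ vertices and more than $N^{47/27}$ edges, whereas the best construction we know of has order $N^{5/3}$ edges.

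\subsection*{A packing problem}
Suppose that $G$ has a set of $N=sn/r+h$ vertices inducing a graph $H$ of minimum degree $h$, and contains all other edges. A $K_r$-factor then needs about $h$ disjoint copies of $K_k$ inside this set. The following is the sharp form of the bottleneck lemma of~\cite{akr}.

\begin{thm}\label{t:pack}
Let $s\ge3$ and $\eps>0$. Let $H$ be an $N$-vertex graph with $\delta(H)\ge h$, where $h=o(N)$. If $p\ge(1+\eps)c_s^*N^{-\varphi}$, then w.h.p.\ $H\cup G_{N,p}$ contains $h$ vertex-disjoint copies of $K_{s+1}$.
\end{thm}

To see where the constant comes from, write $h=xpN$. The expected number of $k$-cliques is about $\binom Nkp^\kappa\sum_Fx^{e(F)}t(F)$, where $t(F)$ compares the number of copies of $F$ in $H$ with that in a random graph of the same degree. The construction in~\cite{akr} takes $H$ random bipartite. It is better to use the graphs of Sah, Sawhney, Tidor and Zhao~\cite{sstz}, in which $t(F)$ is close to $1$ for triangle-free $F$ and close to $0$ otherwise. Individual values $t(F)$ can be lowered further, but we show that this never pays on average, except possibly for $F=K_{k/2,k/2}$.

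\subsection*{Proof ideas}
The averaged inequality (Theorem~\ref{t:avg}) charges each deficit $1-t(F)$ to surpluses of smaller graphs containing a pair of twins. Since $H$ is sparse, we may only duplicate vertices of degree less than $k/2$.

A second difficulty is that the cliques must be disjoint. We show that either there are far more disjoint cliques than needed, or almost all copies of each $F$ have controlled codegrees. This prevents clustering except for stars. The loss from clustered stars is repaid by cliques through pairs of vertices with a large common neighbourhood.

The passage from Theorem~\ref{t:pack} to $K_r$-factors follows the partition and balancing scheme of~\cite{akrt}. The non-extremal case is stated there with a large constant, so we give a short proof which needs fewer random edges. It uses random clustering in the spirit of Kelly, M\"uyesser and Pokrovskiy~\cite{kmp}.

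\subsection*{Paper structure}
Section~\ref{s:pre} collects our tools. In Section~\ref{s:main} we state the auxiliary results and deduce Theorem~\ref{t:main}. The averaged inequality is proved in Section~\ref{s:avg} and Theorem~\ref{t:pack} in Section~\ref{s:pack}. Section~\ref{s:nonext} treats the non-extremal case, and Section~\ref{s:constr} contains the construction.

\section{Preliminaries}\label{s:pre}

All graphs are members of sequences whose order tends to infinity, and we pass to subsequences when convenient. A vertex counts as its own non-neighbour. A family of sets is \emph{$X$-conforming} if each member has at most one vertex in $X$.

\subsection{Quoted results}
The first lemma applies to $p\ge n^{-\varphi}/\log n$, because $\varphi<2/s$.

\begin{lemma}[{\cite[Lemma 2.1]{akr}}]\label{l:ks}
If $\eps>0$ and $p\ge n^{-2/s+\eps}$, then w.h.p.\ every set of at least $n/\log^2n$ vertices of $\Gnp$ contains a copy of $K_s$.
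\end{lemma}

\begin{thm}[\cite{fknp}]\label{t:spread}
There is a constant $C$ with the following property. Let $J$ be a random graph on $[n]$ with $\PP(J_0\subseteq J)\le q^{e(J_0)}$ for every graph $J_0$. If $p\ge Cq\log n$, then w.h.p.\ $\Gnp$ contains a graph from the support of $J$.
\end{thm}

\begin{lemma}[{\cite[Lemma 1.1]{lm}}]\label{l:absorb}
For $q\ge2$ and $\eta>0$ there is $\eta'>0$ such that the following holds for large $m$. Suppose that for any two vertices $u,v$ of an $m$-vertex $q$-uniform hypergraph there are at least $\eta m^{q-1}$ sets $S$ such that $S\cup\{u\}$ and $S\cup\{v\}$ are edges. Then there is a set $U$ with $|U|\le\eta m$ and $q\mid|U|$ such that $U\cup W$ spans a perfect matching whenever $W\cap U=\emptyset$, $|W|\le\eta'm$ and $q\mid|W|$.
\end{lemma}

We also use Steinitz's lemma~\cite{gs}: bounded vectors in a space of fixed dimension can be ordered so that all partial sums lie within bounded distance of the segment from $0$ to their total.

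\subsection{Probabilistic bounds}
Let $H$ be an $N$-vertex graph and $p=\Theta(N^{-\varphi})$. Let $\nu$ be the maximum number of disjoint copies of $K_k$ in $H\cup G_{N,p}$, and let $w(T)$ be the probability that a vertex set $T$ is a clique of this graph. Put
\[
D=\Big\lfloor\frac{k-1}2\Big\rfloor,\qquad \mu=\binom Nkp^\kappa,\qquad\omega_j=N^{1-j}p^{1-\binom j2}.
\]
From $1/\varphi=\frac k2-\frac1{k-1}$ we get $\mu=\Theta(pN)$, $Np^{(k-1)/2}=N^{\Omega(1)}$, $Np^{D+1}=o(1)$ and
\begin{equation}\label{e:omega}
\omega_j=\Theta(p^{a_j}),\qquad\text{where}\quad a_j=(k-j)\Big(\frac{j-1}2+\frac1{k-1}\Big).
\end{equation}
In particular $\omega_1=p$, $\omega_2=1/N$, $\omega_k=\Theta(1)$, and
\begin{equation}\label{e:omega2}
N\omega_j=O(1)\quad(2\le j\le k-2),\qquad \omega_j/p,\ pN\omega_j\le N^{-\Omega(1)}\quad(2\le j\le k-1).
\end{equation}

\begin{lemma}\label{l:round}
In this setting the following hold.
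\begin{enumerate}
\item $\operatorname{Var}\nu\le\kappa\,\E\nu$.
\item If $0\le\lambda(K)\le w(K)$ for all $k$-sets $K$, then
\[
\E\nu\ge\sum_K\lambda(K)-\frac12\sum_{K\ne K',\ K\cap K'\ne\emptyset}\frac{\lambda(K)\lambda(K')}{w(K\cap K')} .
\]
\item $\E\nu\ge(1-o(1))\mu$.
\item Let $\phi$ be a random embedding of a $k$-vertex graph $J$ into $H$. For $S\subseteq V(J)$ put $g_S=N^{|S|}p^{e_J(S)}\max_\psi\PP(\phi|_S=\psi)$. If $g_S\omega_{|S|}\le\delta$ for all $S\neq\emptyset$, then $\E\nu=\Omega(pN/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a random edge lowers $\nu$ by at most one, and only if the edge lies in a fixed maximum packing. So (i) follows from the Efron--Stein inequality. For (ii), keep each clique $K$ with probability $\lambda(K)/w(K)$ and delete one clique from each intersecting pair.

For (iii), take $\lambda\equiv p^\kappa$. The total mass of the $k$-sets containing a given $j$-set $T$ is then $O(\omega_j)w(T)$. In (iv), the image of $\phi$ contains a given non-empty set $T$ with probability at most $k!\,\delta\,w(T)/(pN)$. Apply (ii) to the law of this image multiplied by $pN/(2^kk!\,\delta)$.
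\end{proof}

\section{Proof of the main theorem}\label{s:main}

Besides Theorem~\ref{t:pack} we need two results. The first treats non-extremal graphs.

\begin{definition}
For $q\ge s$, an $m$-vertex graph is \emph{$q$-flexible} if every vertex has at most $(s/q+o(1))m$ non-neighbours and, for some fixed $\gamma>0$, every set of at least $(s/q-\gamma)m$ vertices spans at least $\gamma m^2$ edges. For $1\le q<s$ every graph is $q$-flexible.
\end{definition}

Deleting $o(m)$ vertices preserves flexibility.

\begin{prop}\label{p:nonext}
Let $G$ have $m$ vertices, let $X\subseteq V(G)$ with $|X|=o(m)$, and let $p\ge m^{-\varphi}/\log m$.
\begin{enumerate}
\item If $G$ is $q$-flexible, then w.h.p.\ $G\cup G_{m,p}$ has $\Omega(m)$ disjoint copies of $K_{q+1}$.
\item If $q\mid m$, and $G$ is $q$-flexible or $q=s$, then w.h.p.\ $G\cup G_{m,p}$ has an $X$-conforming $K_q$-factor.
\end{enumerate}
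\end{prop}

\begin{prop}\label{p:constr}
Let $c=c_s^*$ if $s\in\{3,5\}$, and $c=c_s$ otherwise. Let $0<\eps<1$ and $p=(1-\eps)cM^{-\varphi}$. There are $h=\Theta(pM)$ and a graph $H$ on $M+h$ vertices with $\delta(H)\ge h$ such that w.h.p.\ $H\cup G_{M+h,p}$ has at most $(1-\Omega(1))h$ disjoint copies of $K_k$, and $o(h)$ copies of $K_{k+1}$.
\end{prop}

For the rest of this section let $M=sn/r$ and $\beta=1/(10r^2)$. We consider graphs $G$ with $\delta(G)\ge n-M$. The next lemma is an asymptotic version of the partitioning lemma in~\cite{akrt}.

\begin{lemma}\label{l:part}
Along a subsequence there are a partition $V(G)=A_0\cup\dots\cup A_\ell$ and sets $Y\subseteq X$ with $|X|=o(n)$ which have the following properties. Here $s_0=r-\ell s\ge0$, and $s_i=s$ for $i\ge1$.
\begin{enumerate}
\item $|A_i|=(s_i/r+o(1))n$. If $s_0=0$ then $A_0=\emptyset$, and otherwise $G[A_0]$ is $s_0$-flexible.
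\item Outside its own part, a vertex not in $X$ has $o(n)$ non-neighbours, and a vertex not in $Y$ has at most $2\beta n$.
\item Each vertex of $Y$ has at least $\beta n/2$ neighbours in each of $A_1,\dots,A_\ell$. If $s_0>0$, then $Y\subseteq A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell$ maximal such that, along some subsequence, there are disjoint sets $A_1,\dots,A_\ell$ of size $M+o(n)$ spanning $o(n^2)$ edges each. Let $A_0$ be the rest. If $s_0>0$, then $G[A_0]$ is $s_0$-flexible by maximality.

No vertex has more than $M$ non-neighbours, so there are only $o(n^2)$ non-edges between different parts. Hence the first half of (ii) holds for some set $X$ of size $o(n)$, which we take to contain $A_0$ if $s_0=0$. If $v\in X$ has fewer than $\beta n$ neighbours in some $A_i$ with $i\ge1$, move it there. It then has at most $2\beta n$ non-neighbours elsewhere. Let $Y$ consist of the other vertices of $X$, and move them to $A_0$, or to $A_1$ if $s_0=0$.
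\end{proof}

Call a set of at most $r+1$ vertices inside one part \emph{extendable} if it avoids $Y$ or has at most one vertex in $X$. Such a set has at least $\beta n/3$ common neighbours in every other part $A_j$ with $j\ge1$. If it does not lie in $A_0$, then all but at most $n/(2r)$ vertices of $A_0$ are common neighbours.

\begin{lemma}\label{l:complete}
Let $G'$ be obtained from $G$ by adding edges and deleting $o(n)$ vertices. Let its order $n'$ be divisible by $r$, and put $A_i'=A_i\cap V(G')$ and $g_i=|A_i'|-s_in'/r$. Suppose that $G'[A_i']$ contains $g_i$ disjoint extendable copies of $K_{s+1}$ whenever $i\ge1$ and $g_i>0$. If $p=\Omega(n^{-\varphi})$, then w.h.p.\ $G'\cup G_{n',p}$ has a $K_r$-factor.
\end{lemma}

\begin{proof}
We expose the random graph in a bounded number of independent rounds. First we obtain the conclusion of Lemma~\ref{l:ks} and, if $s_0>0$, a family of $(1/r-o(1))n$ disjoint copies of $K_{s_0}$ in $A_0'\setminus X$ (Proposition~\ref{p:nonext}(ii)). Using these, any $o(n)$ disjoint extendable cliques can be enlarged greedily and disjointly by $s_j$ vertices of $A_j'\setminus X$ from every other part $A_j$.

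\emph{Step 1. Balancing.} If $g_0>0$, find $g_0$ disjoint copies of $K_{s_0+1}$ in $A_0'\setminus X$ by Proposition~\ref{p:nonext}(i). Enlarge these and the given cliques to copies of $K_{r+1}$. Since $\sum_ig_i=0$, we can drop one vertex from each copy so that exactly $-g_j$ vertices are dropped from $A_j$ whenever $g_j<0$. After removing the resulting copies of $K_r$, the part sizes are exactly proportional to the numbers $s_i$.

\emph{Step 2. Covering $X$.} Find an $X$-conforming $K_{s_i}$-factor of each part by Proposition~\ref{p:nonext}(ii). Keep only the $o(n)$ cliques meeting $X$, enlarge them to copies of $K_r$, and remove these.

\emph{Step 3. Covering the remainder.} Find a new $K_{s_i}$-factor of each part. These factors have equal size, and each clique is completely joined to all but $o(n)$ cliques of any other factor. Repeated use of Hall's theorem combines them into a $K_r$-factor.
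\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The upper bound.} Let $p=(1+2\eps)c_s^*M^{-\varphi}$, and reserve independent random edges of density $\eps c_s^*M^{-\varphi}$ for Lemma~\ref{l:complete}. Suppose that $i\ge1$ and $g_i=|A_i|-M>0$. Then $\delta(G[A_i])\ge g_i$. Set aside $g_i-h$ vertices of $Y\cap A_i$, where $h=\max\{0,g_i-|Y\cap A_i|\}$.

If $h>0$, the rest of $A_i$ avoids $Y$ and has minimum degree at least $h$, so Theorem~\ref{t:pack} gives $h$ disjoint copies of $K_{s+1}$ there. By Lemma~\ref{l:ks}, each vertex that was set aside can then be given its own copy of $K_s$ among its neighbours in $A_i\setminus X$. All these cliques are extendable, and Lemma~\ref{l:complete} yields a $K_r$-factor.

\emph{The lower bound.} Put the graph $H$ from Proposition~\ref{p:constr} on a set $A$ of size $M+h$, and add all edges not contained in $A$. The minimum degree is at least $n-M$. A $K_r$-factor would satisfy $\sum_K(|K\cap A|-s)=h$. However, w.h.p.\ the positive terms of such a sum add up to at most $(1-\Omega(1))h+o(h)$. This proves the theorem for even $s$ and for $s\in\{3,5\}$.

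\emph{Sharpness for odd $s\ge7$.} Let $\hat p$ be the least $p$ such that $G\cup\Gnp$ has a $K_r$-factor with probability at least $1/2$ for every $G$ with $\delta(G)\ge n-M$. The two bounds above locate $\hat p$ as claimed in (iv). Parts (i) and (ii) follow from this statement: if a $K_r$-factor exists with probability $\Omega(1)$, then it exists w.h.p.\ after adding independent edges of density $\Omega(n^{-\varphi})$.

To prove the statement, note that by Azuma's inequality for vertex exposure, w.h.p.\ there are disjoint copies of $K_r$ covering all but $O(\sqrt n\log n)$ vertices. Assign to each copy $K$ the vector $(|K\cap A_i|-s_i)_i$. The sum of these vectors has norm $o(n)$. In the order given by Steinitz's lemma, the partial sums therefore take only $o(n)$ values. Cutting out the stretches between repeated values leaves $o(n)$ copies with the same sum.

After deleting these copies, all the numbers $g_i$ in Lemma~\ref{l:complete} are $O(\sqrt n\log n)$. By Lemma~\ref{l:round}(i) and (iii), half of the new edges provide $\Omega(n^{1-\varphi})$ disjoint copies of $K_{s+1}$ in each $A_i'\setminus X$ with $i\ge1$. This is enough since $\varphi<1/2$, so Lemma~\ref{l:complete} applies with the other half.

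Finally, by Lemma~\ref{l:forest} below, $\zeta^*$ is attained at some $x\le1/(\kappa-2)$. For even $k\ge8$ we get $\zeta-\zeta^*\le\frac12\binom k{k/2}(\kappa-2)^{1-k^2/4}\le35\cdot26^{-15}$. Since $\zeta^*\ge\kappa\ge28$, this gives $c_s^*<(1+10^{-22})c_s$.
\end{proof}

\section{The main extremal ingredient}\label{s:avg}

Let $\cT$ be the class of triangle-free graphs with at most $k$ vertices, other than $K_{k/2,k/2}$. A vertex of such a graph is \emph{low} if its degree is at most $D$, and \emph{high} otherwise. Adjacent vertices have disjoint independent neighbourhoods. Hence two high vertices can be adjacent only if $k=2D+2$ and the graph is a proper spanning subgraph of $K_{D+1,D+1}$.

The \emph{core} of a graph is its largest subgraph of minimum degree at least two. Given independent sets $I_1,\dots,I_m$ of size at most $D$ in a graph $B$, we write $B+I_1+\dots+I_m$ for the graph obtained by adding $m$ pairwise non-adjacent vertices with these neighbourhoods.

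\begin{definition}\label{d:profile}
A \emph{profile} is an isomorphism-invariant function $t\colon\cT\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(T1)] $t(F)$ depends only on the core of $F$, and $t(F)=1$ for forests.
\item[(T2)] If a polynomial $\sum_\alpha b_\alpha Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}$ of degree at most $k-v(B)$ is non-negative on $[0,\infty)^m$, then $\sum_\alpha b_\alpha\,t(B+\alpha_1I_1+\dots+\alpha_mI_m)\ge0$.
\item[(T3)] Let $F$ be bipartite with classes $P,Q$ and without isolated vertices. Suppose that some $P_1\subseteq P$ with $1\le|P_1|\le D$ is completely joined to $Q$, and that all vertices of $P\setminus P_1$ are low. Then $t(F)\ge1$.
\end{itemize}
\end{definition}

Put $x_0=1/(\kappa-2)=2/(k^2-k-4)$.

\begin{thm}\label{t:avg}
For every profile $t$ and $0<x\le x_0$ we have $\sum_{F\in\cF_k}x^{e(F)}t(F)\ge Z_k^*(x)$.
\end{thm}

\begin{proof}
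Write $\tau=t-1$, let $\tau_\pm$ be its positive and negative parts, and put $\eta_\pm(F)=x^{e(F)}\tau_\pm(F)$. We must show that $\cN=\sum_{\cF_k}\eta_-$ is at most $\cP=\sum_{\cF_k}\eta_+$.

By (T1) we have $\cN=\sum_Cf_{v(C)}\eta_-(C)$, and likewise for $\cP$. Here $C$ ranges over the cores with vertex set contained in $[k]$, and $f_v$ is the generating function of the forests on $[k]$ whose components each meet $[v]$ at most once. Note that $f_v$ is decreasing in $v$, and $f_v\le(1+x)^{\kappa-\binom v2}$.

By (T2), $Q(I):=\tau(B+2I)-2\tau(B+I)+\tau(B)\ge0$. For $u_i\ge-1$, grouping the factors by the sign of $u_i$ gives $\prod_i(1+u_i)\ge1+\sum_iu_i-\sum_{i<j}|u_iu_j|$. By the weighted AM--GM inequality and (T2),
\begin{equation}\label{e:basic}
\tau(B+I_1+\dots+I_m)\ge\sum_i\tau(B+I_i)-(m-1)\tau(B)-\frac12\sum_{i\ne j}x^{|I_i|-|I_j|}Q(I_i).
\end{equation}
Apply this to two non-adjacent vertices of a cycle $C_\ell$ with $\ell\ge5$. For a disjoint union with any core $C'$, possibly empty, we obtain
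\begin{equation}\label{e:cycle}
\tau(C_\ell\cup C')\ge2\tau(C')-\tau(C_4\cup C').
\end{equation}
Moreover, $Q\ge0$ gives $\tau(C_4\cup C')\ge\tau(C')$ when $k\ge5$.

\smallskip
\emph{The cases $k\le6$.} For $k=4$, all members of $\cF_k$ are forests. For $k\in\{5,6\}$, each core is covered by (T3) or is one of $C_5$, $C_6$ and the graph $\Theta$ obtained from $C_5$ by duplicating a vertex. By~\eqref{e:cycle}, both $\tau(C_5)$ and $\tau(C_6)$ are at least $-\tau(C_4)\le0$. By $Q\ge0$, we have $\tau(\Theta)\ge2\tau(C_5)$. The numbers of labelled copies of $C_4,C_5,C_6,\Theta$ are $15,12,0,0$ for $k=5$ and $45,72,60,180$ for $k=6$. It remains to note that $12x\le15$ and $72x+60x^2+360x^3\le45$.

\smallskip
From now on $k\ge7$, so $D\ge3$. We use the estimates
\[
kx\le\tfrac7{19},\quad(k-4)x\le\tfrac3{19},\quad k^2x\le\tfrac{49}{19},\quad k(k-4)x\le2,\quad k^3(k-4)x^2\le4,
\]
and $\sum_{i\ge2}\binom jix^i\le j^2x^2/2$ for $j\le k$. We only need to consider cores $C$ with $\tau(C)<0$.

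\smallskip
\emph{Cores of maximum degree two.} Such a core has the form $C_\ell\cup C'$ with $\ell\ge5$. Apply~\eqref{e:cycle}, placing the $4$-cycle on four consecutive vertices of $C_\ell$, and average over the $\ell$ choices. A given core $C_4\cup C'$ on $v$ vertices arises in at most $v(k-v)^{\ell-4}$ ways. Hence the contribution of these cores to $\cN$ is at most
\begin{equation}\label{e:deg2}
\max_{v\ge4}\sum_{\ell\ge5}\frac v\ell\big((k-v)x\big)^{\ell-4}\,\cP+2\sum_{\ell\ge5}\frac{(kx)^\ell}{2\ell}\,\cN\le0.154\,\cP+0.003\,\cN .
\end{equation}

\smallskip
\emph{The other cores.} For each we choose a vertex $u$ of maximum degree and an independent set $A$ of low vertices.
\begin{itemize}
\item[Type 1.] If $\deg u\ge4$, let $A=N(u)$. These vertices are low, since otherwise $C$ has two adjacent high vertices and (T3) gives $\tau(C)\ge0$.
\item[Type 2.] If $\deg u=3$ and some vertex $y_*$ has distance at least three from $u$, let $A=N(u)\cup\{y_*\}$.
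\item[Type 3.] Otherwise let $A=N(u)$. By (T3), the graph $C-N[u]$ has an edge.
\end{itemize}
A core of maximum degree three has at least two vertices of that degree. We use two of them as $u$, each with weight $1/2$.

Write $A=\{y_1,\dots,y_m\}$, $I_i=N(y_i)$ and $B=C-A$. Let $F_{ij}$ be the graph on $[k]$ obtained from $B$ by joining both $y_i$ and $y_j$ to $I_i$. Call the other $m-2$ vertices of $A$ \emph{paid}, and let $d_{ij}$ be the sum of their degrees in $C$. Since $m\ge3$ and $|I_i|\ge2$, inequality~\eqref{e:basic} gives
\begin{equation}\label{e:charge}
\eta_-(C)\le\frac12\sum_{i\ne j}x^{d_{ij}}\Big(\eta_+(F_{ij})+3x^2\eta_-(B+I_i)+2x^{|I_i|+2}\eta_+(B)\Big).
\end{equation}
Multiply by $f_{v(C)}$ and sum over $C$. Let $\Gamma(F)$ be the total coefficient which a graph $F\in\cF_k$ receives in the role of $F_{ij}$.

\begin{claim}\label{c:gamma}
$\Gamma(F)\le0.721$ for every $F\in\cF_k$.
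\end{claim}

\begin{proof}
Let $F$ have $v\ge4$ non-isolated and $z=k-v$ isolated vertices. We count the ways to recover $C$. As $v(C)\ge v+1$, we have
\[
vf_{v(C)}\le v\,e^{1-v^2/k^2}\le1.17k .
\]
The two orders of the pair $\{y_i,y_j\}$ cancel the factor $1/2$ in~\eqref{e:charge}. Unless $y_i=y_*$, this pair is the neighbourhood of $u$ in $F$, so there are at most $v$ choices for $u$ and the pair together. We then choose the paid vertices among the isolated ones, then their neighbourhoods, and finally $N_C(y_j)$.

If $m\ge4$, the sum of $x^{\deg y}$ over the possible neighbourhoods of a paid vertex $y\in N(u)$ is at most $x((1+x)^{k-5}-1)\le\sigma_1:=(k-4)x^2$. For $y=y_*$ it is at most $\sigma_2:=(k-4)^2x^2/2$. Note that $k^6\sigma_1^2\le16$ and $\sigma_2\le k\sigma_1/2$.

\emph{Type 1 with $m\ge5$.} There are at most $\binom{k-2}{m-1}$ choices for $N_C(y_j)$, so the contribution is at most
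\[
\sum_{m\ge5}1.17k\,\frac{((k-4)\sigma_1)^{m-2}}{(m-2)!}\cdot\frac{(k-2)^{m-1}}{(m-1)!}<0.042 .
\]
Indeed, the first term is at most $1.17\cdot32\cdot\frac3{19}/144$, and consecutive terms have ratio below $0.016$.

\emph{The cases with $m=4$.} Since $C$ is a core, a vertex outside $A\cup\{u\}$ which is isolated in $F$ must lie in $N_C(y_j)$ if it has exactly one paid neighbour, and cannot lie there if it has none. Thus only the non-isolated vertices of $F$ and the common neighbours of the two paid vertices are optional. Apart from $u,y_i,y_j$, there are at most $v$ of them. So the number of choices for $N_C(y_j)\setminus\{u\}$ is at most
\[
n_2=v+\tbinom v2\le\tfrac12(v+\tfrac12)^2\qquad\text{or}\qquad n_3=n_2+\tbinom v3\le\tfrac16(v+\tfrac12)^3,
\]
according as this set has size at most two or at most three.

We use $a^2b^2\le(a+b)^4/16$ and $a^2b^3\le0.03456(a+b)^5$. Type 1 with $m=4$ contributes at most
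\[
1.17k\tbinom z2\sigma_1^2n_3\le1.17\cdot0.00288\cdot16<0.054 .
\]
Before halving, the same bound holds for Type 2 with $y_j=y_*$, while Type 2 with $y_i,y_j\in N(u)$ contributes at most
\[
1.17k\,z(z-1)\sigma_1\sigma_2n_2\le1.17\cdot16/64<0.293 .
\]
In Type 2 with $y_i=y_*$, the vertex $u$ is isolated in $F$. As $\Delta(F)\le4$, there are at most $3v/2$ pairs of non-isolated twins in $F$. Before halving, this case contributes at most
\[
\tfrac32\cdot1.17k\,z\tbinom{z-1}2\sigma_1^2n_2\le1.755\cdot0.00864\cdot16<0.243 .
\]

\emph{Type 3.} Say $(i,j)=(1,2)$, and put $J_l=I_l\setminus\{u\}$, so that $|J_l|\in\{1,2\}$. These three sets cover $C-N[u]$. Let $R$ and $U$ be the sets of non-isolated and isolated vertices of $C-N[u]$, respectively, that lie outside $J_1$. Then $R\ne\emptyset$, $R\subseteq J_2\cup J_3$ and $U\subseteq J_2\cap J_3$. In particular $|U|\le1$, $|R|\le4$ and $z\le k-5$. The graph $F$ and the vertex $u$ determine $J_1$ and $R$. For a given $U$, listing the pairs $(J_2,J_3)$ gives the following upper bounds on $\sum x^{|J_3|-1}$.
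\[
\begin{array}{c|cccc}
&|R|=1&|R|=2&|R|=3&|R|=4\\\hline
|U|=0&12+15x&10+27x&3+21x&6x\\
|U|=1&1+6x&2x&0&0
\end{array}
\]
The rows are bounded by $13$ and $4/3$. After halving, Type 3 contributes at most
\[
\tfrac12\cdot1.17k\big(13z+\tfrac43z(z-1)\big)x^2\le0.195\,k(k-5)(4k+15)x^2<0.33 .
\]
The last inequality is checked directly for $7\le k\le10$. For $k\ge11$ the middle expression is at most $3.12k/(k^2-k-4)$.

Altogether, $\Gamma(F)\le0.042+0.054+\frac12(0.054+0.293+0.243)+0.33=0.721$.
\end{proof}

It remains to bound the last two terms of~\eqref{e:charge}. Each triple $(F_{ij},y_i,y_j)$ has total coefficient at most $0.721$. A given graph $B+I_i$ on $[k]$ arises from at most $k^2/4$ triples, and $3x^2k^2/4<0.102$. For a given $B$ there are at most $k^2$ pairs $(y_i,y_j)$, and $k^2\sum_{|I|\ge2}2x^{|I|+2}\le k^4x^4<0.019$. Together with~\eqref{e:deg2}, this gives
\[
\cN\le(0.721\cdot1.019+0.154)\cP+(0.721\cdot0.102+0.003)\cN\le0.89\,\cP+0.08\,\cN .
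\]
Hence $\cN\le\cP$.
\end{proof}

The next lemma explains why the range $x\le x_0$ suffices. Let $Z^{\rm f}$ be the edge generating function of the forests on $[k]$.

\begin{lemma}\label{l:forest}
The function $Z^{\rm f}(x)/x$ is non-decreasing for $x\ge x_0$.
\end{lemma}

\begin{proof}
The function is convex. So it suffices to show that a forest $F$ chosen with probability proportional to $x_0^{e(F)}$ has at least one edge on average. A given path with $j$ edges is present with probability at most $x_0^j$. Hence the ends of a given pair $e$ are connected in $F-e$ with probability at most $(k-2)x_0^2/(1-(k-3)x_0)\le1/\kappa$, where we used $k\le\kappa-2$. If they are not, then $e$ is present with conditional probability $x_0/(1+x_0)=1/(\kappa-1)$. Thus $\PP(e\in F)\ge1/\kappa$.
\end{proof}

\section{Disjoint cliques}\label{s:pack}

In this section we prove Theorem~\ref{t:pack}.

\subsection{Reductions}
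As long as $h>0$, delete a vertex of degree at least $\max\{N/\log N,\sqrt{hN}\}$, if there is one, and decrease $h$ by one. By Lemma~\ref{l:ks}, the deleted vertices can be covered greedily, in reverse order, by additional copies of $K_k$. So after decreasing $\eps$ we may assume that $\Delta(H)=o(N)$, and that $\zeta^*\mu\sim\theta pN$ for a constant $\theta\in(1,2)$.

By Lemma~\ref{l:round}(i) and (iii), it suffices to show that $\E\nu\ge(\theta-o(1))h$. Suppose for a contradiction that, along a subsequence,
\begin{equation}\label{e:contra}
\E\nu\le(\theta-\Omega(1))h .
\end{equation}
Then $h=\Omega(pN)$. Let every vertex send arcs to exactly $h$ of its neighbours, and delete the edges which carry no arc.

\begin{claim}\label{c:cherry}
We have $h=O(pN)$, and only $o(hN)$ edges meet a vertex of degree greater than $pN\log N$.
\end{claim}

\begin{proof}
It suffices to show that, if $d\ge h/2$ and $d/(pN)\to\infty$, then only $o(hN)$ arcs end at vertices of in-degree at least $d$. Suppose otherwise. Choose such an arc $uv$ uniformly, then another in-neighbour $u'$ of $v$ uniformly, and then $k-3$ further vertices uniformly. This embeds a path with two edges together with isolated vertices.

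In the notation of Lemma~\ref{l:round}(iv), we have the following bounds, up to exchanging $u$ and $u'$. For $S\cap\{u,u',v\}=\{u,u'\}$ we use that $u$ has only $h$ out-neighbours.
\[
\begin{array}{c|ccccc}
S\cap\{u,u',v\}&\emptyset\text{ or }\{u\}&\{v\}&\{u,u'\}&\{u,v\}&\{u,u',v\}\\\hline
g_S&O(1)&o(N/h)&O(N/h)&O(pN/h)&O(p^2N^2/(hd))\\
\omega_{|S|}&O(p)&O(p)&o(p)&o(1)&O(1)
\end{array}
\]
In each case $g_S\omega_{|S|}=o(pN/h)$. So $\E\nu/h\to\infty$, contradicting~\eqref{e:contra}.
\end{proof}

Thus $\E\nu=O(pN)$. We may assume that $h/(pN)\to x\in(0,\infty)$ and $2e(H)/(hN)\to\vartheta\in[1,2]$. Let $H'$ be the subgraph induced by the $(1-o(1))N$ vertices of degree at most $pN\log N$. From now on, embeddings and codegrees refer to $H'$, while $d(v)\ge h$ denotes the degree in $H$.

\subsection{Codegrees}
The letter $L$ always denotes a function with $\log N\le L=N^{o(1)}$. A set $T$ of at most $D$ vertices is \emph{$L$-light} if $\codeg(T)\le LNp^{|T|}$. Single vertices are always $L$-light. A family of embeddings of $F$ is \emph{$L$-small} if it has at most $N^{v(F)}p^{e(F)}/L$ members.

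\begin{claim}\label{c:codeg}
Let $0\le i\le D$, $2\le b\le D+1$ and $i+b\le k-1$. Consider the embeddings $(P,Q)$ of $K_{i,b}$ such that all subsets of $P$ and all proper subsets of $Q$ are $L$-light, but $\codeg(Q)>\Lambda:=L^{3k}\max\{1,Np^b\}$. They form an $L$-small family.
\end{claim}

\begin{proof}
Suppose not. Choose such an embedding uniformly, then a uniform common neighbour $u\notin P$ of $Q$, and then $k-i-b-1$ further vertices uniformly. This embeds $K_{i+1,b}$ together with isolated vertices. We show that $g_S\omega_j=o(1)$ for every $S$ of size $j\ge1$. By Lemma~\ref{l:round}(iv), this contradicts $\E\nu=O(pN)$.

Let $S_0=S\cap(P\cup Q)$. Count the extensions of $S_0$ by adding first $P\setminus S$ and then $Q\setminus S$. This gives $g_{S_0}\le L^k$ if $Q\not\subseteq S$, and $g_{S_0}\le L^kp^{-|P\setminus S|}$ if $Q\subseteq S$.

Suppose that $u\notin S$, so that $j<k$ and $g_S\le2g_{S_0}$. If $Q\not\subseteq S$, we are done since $\omega_j=O(p)$. If $Q\subseteq S$, we use~\eqref{e:omega} and $a_j>|P\setminus S|$. The latter holds because $a_2>D$, and $a_j>k-j$ for $3\le j<k$.

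Suppose that $u\in S$ and $j\ge2$. Then $g_S=O(g_{S_0}Np^{|S\cap Q|}/\Lambda)$. If $Q\subseteq S$, then $j\ge3$ and $a_j\ge k-j\ge|P\setminus S|$, so $g_S\omega_j=O(L^{-2k})$. If $Q\not\subseteq S$, then either $j\le k-2$, or $j=k-1$ and $S$ meets $Q$. In both cases $Np^{|S\cap Q|}\omega_j=O(1)$ by~\eqref{e:omega2}, and again $g_S\omega_j=O(L^{-2k})$.

Finally, let $S=\{u\}$. The first $b-1$ vertices of $Q$ lie in the neighbourhood of a given vertex with probability at most $L^k(Lp)^{b-1}$. Hence $g_S\omega_1\le2L^{2k}Np^b/\Lambda=o(1)$.
\end{proof}

An embedding of $F$ is \emph{$L$-usable} if every set of at most $D$ vertices with a common neighbour in $F$ is mapped to an $L$-light set. Put $L'=L^{3k(k+1)}$. Let $F$ be the star $K_{1,k-1}$, or let $F=K_{2,k-2}$ with $k\ge6$ even. Apply Claim~\ref{c:codeg} with $b=D+1$ and with $L^{k+1}$ in place of $L$. It shows that all but $o(N^kp^{e(F)})$ usable embeddings of $F$ map every $(D+1)$-subset of the larger class to a set of codegree at most $L'$. We \emph{discard} the exceptions.

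Give every remaining usable embedding of a graph $F\in\cF_k$ the \emph{mass} $p^{\kappa-e(F)}/k!$. The total mass of the embeddings with a given image $K$ is at most $(1+o(1))w(K)$.

\begin{claim}\label{c:load}
Let $F\in\cF_k$ and $\emptyset\ne S\subsetneq[k]$. Unless $F=K_{1,k-1}$ and $S$ is its set of leaves, the embeddings of $F$ mapping $S$ onto a given set $T$ have total mass at most $N^{-\Omega(1)}w(T)$.
\end{claim}

\begin{proof}
Let $j=|S|$, and embed the other vertices one at a time. A vertex with $d$ earlier neighbours has at most $LNp^{\min\{d,D\}}$ images. Let $\xi$ be the sum of $\max\{d-D,0\}$ over these vertices. The mass in question is $O(L^k\omega_jp^{-\xi})w(T)$. By~\eqref{e:omega}, an order with $\xi\le(k-j)(j-1)/2$ suffices.

If no two high vertices are adjacent, embed the high ones first. Then $\xi\le(k-j)\max\{j-D,0\}$, which suffices for $j\le2D-1$. If $j=k-1$, then $\xi\le k-2-D\le(k-2)/2$, as we excluded the leaves of the star. The only case left is $j=k-2=2D$. Here $\xi\le2D-1$, as required, unless $F=K_{2,k-2}$ and $S$ is its larger class. In that case the mass is $O(L'^2p)w(T)$, by the discarding above.

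If two high vertices are adjacent, then $F\subsetneq K_{D+1,D+1}$. In any order, at most $D$ vertices have $D+1$ earlier neighbours. So $\xi\le D=(k-2)/2$, which suffices for $j\ge2$. For $j=1$, put last an end of a missing edge which is not in $S$, and order the rest as in the previous paragraph. This gives $\xi=0$.
\end{proof}

Scale the masses down if necessary and apply Lemma~\ref{l:round}(ii). Since $\E\nu=O(pN)$, we obtain:
\begin{equation}\label{e:bounded}
\text{each $F\in\cF_k$ other than $K_{1,k-1}$ has $O(N^kp^{e(F)})$ $L$-usable embeddings.}
\end{equation}

\subsection{Constructing a profile}
An embedding of $F\in\cT$ is \emph{$L$-good} if it is $L$-usable and, in case $v(F)<k$, maps every independent set of size at most $D$ to an $L$-light set.

\begin{claim}\label{c:ext}
There is a constant $C$ such that the following holds for $F=B+I_1+\dots+I_m\in\cT$ with $m\ge1$. The embeddings of $F$ which are $L$-good on $B$ but not $L^C$-good form an $L$-small family. So do the $L$-good embeddings which are not $L^C$-good on $B$.
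\end{claim}

\begin{proof}
In this proof, \emph{light} and \emph{good} mean $L^{O(1)}$-light and $L^{O(1)}$-good. \emph{Almost all} means all but an $L^c$-small family, where the constant $c$ can be prescribed at the price of larger implicit exponents. If the neighbourhood of a low vertex $y$ is mapped to a light set, an embedding of $F-y$ has at most $L^{O(1)}Np^{\deg y}$ extensions. Statements about almost all embeddings of $F-y$ therefore carry over to such embeddings of $F$.

For a low vertex $y$, call an embedding \emph{$y$-good} if the usability condition holds for all sets avoiding $y$. We prove, by induction on $v(F)$, that
\begin{equation}\label{e:star}
\text{for every $F\in\cT$, almost all $y$-good embeddings are good.}
\end{equation}
The first assertion of the claim follows by adding the $m$ vertices one at a time. The second follows by applying~\eqref{e:star} to $B$ and any of its low vertices.

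Let $y'\neq y$ be a low non-neighbour of $y$. By induction, almost all $y$-good embeddings are good on $F-y'$, and hence $y'$-good. Let $Q$ be the component of $y$ in the complement of the graph induced by the low vertices. If $|Q|\ge2$, we repeat this argument along walks in $Q$. It follows that almost all $y$-good embeddings map every independent set $I\not\supseteq Q$ of size at most $D$ to a light set.

So we are done unless $|Q|=1$ or $Q$ is contained in one of the sets $I$ that occur in the definition of goodness. Then $Q$ is independent, $|Q|\le D$, and $Q$ is completely joined to the other low vertices. We show that there are no high vertices.
\begin{itemize}
\item Suppose that a high vertex has only low neighbours. They lie in one component of the complement, which cannot be $Q$. So they are all adjacent to $y$, although $y$ is low.
\item Suppose that two high vertices are adjacent. Then $F$ is a spanning subgraph of $K_{D+1,D+1}$, and $y$ has a low non-neighbour in the opposite class. So $Q\subseteq I$ meets both classes, although $v(F)=k$ and $I$ has a common neighbour.
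\end{itemize}
Hence $F$ is complete bipartite with classes $Q$ and $P=N(y)$, both of size at most $D$, where $P$ may be empty. The subsets of $P$ and the proper subsets of $Q$ are already known to have light images. The image of $Q$ is light if $|Q|=1$, and otherwise Claim~\ref{c:codeg} applies.
\end{proof}

We now reweight $H$ so that it behaves like a regular graph. Put $\pi(v)=d(v)/2e(H)$, and give a homomorphism $\phi$ of $F$ the \emph{weight}
\[
W(\phi)=\prod_{v\in V(F)}\pi(\phi v)\prod_{uv\in E(F)}\frac{2e(H)}{d(\phi u)\,d(\phi v)} .
\]
For a forest $F$, these weights form the law of the $F$-indexed stationary random walk on $H$. If $F$ has no isolated vertices, then $d(v)\ge h$ gives
\begin{equation}\label{e:weight}
W(\phi)\le(1+o(1))\,\vartheta^{e(F)-v(F)}\,(xp)^{-e(F)}N^{-v(F)} .
\end{equation}
An isolated vertex in $H'$ contributes a factor $O(\log N/N)$, and these factors sum to at most $1$. By~\eqref{e:bounded}, the $L$-good embeddings of any $F\in\cT$ therefore have total weight $O(1)$.

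Take $C>k$ as in Claim~\ref{c:ext}, and let $L_i=(\log N)^{C^i}$ for $1\le i\le\log\log\log N$. These functions are $N^{o(1)}$, and $L_i$-small families have weight $o(1)$. By the pigeonhole principle there is $i$ such that, for all $F\in\cT$, the embeddings which are $L_{i+1}$-good but not $L_{i-1}$-good have weight $o(1)$. Fix $L=L_i$, and write \emph{good} for $L$-good. By Claim~\ref{c:ext},
\begin{equation}\label{e:same}
\text{up to weight $o(1)$, an embedding of $B+I_1+\dots+I_m$ is good iff it is good on $B$.}
\end{equation}
Along a subsequence, the total weight of the good embeddings of each $F\in\cT$ converges to a limit $t(F)$.

\begin{claim}
The function $t$ is a profile.
\end{claim}

\begin{proof}
For a vertex set $T$ of $H'$, put
\[
c(T)=\sum_y\pi(y)\prod_{v\in T}\frac{2e(H)}{d(v)d(y)},
\]
where $y$ runs over the common neighbours of $T$ in $H'$. Non-injective extensions of good embeddings of $B$ have total weight at most $N^{o(1)}/(Np^D)=o(1)$. So~\eqref{e:same} gives
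\begin{equation}\label{e:product}
t(B+I_1+\dots+I_m)=\lim\sum_\phi W(\phi)\prod_{i=1}^mc(\phi I_i),
\end{equation}
where $\phi$ runs over the good embeddings of $B$. This proves (T2).

\emph{Property (T1).} By Claim~\ref{c:cherry} we have $t(K_1)=t(K_2)=1$ and $c(\emptyset)=1-o(1)$, so isolated vertices do not affect $t$. We prove $t(B+\{b\})=t(B)$ by induction on $v(B)<k$. If $v(B)\ge2$, then $B$ has a low vertex $y\ne b$, since no two high vertices of $B$ are adjacent. Put $B'=B-y$ and $I=N(y)$. As $0\le c(\{v\})\le1$ for all $v$, formula~\eqref{e:product} for $B'$ and the Cauchy--Schwarz inequality give
\[
0\le t(B)-t(B+\{b\})\le t(B'+2I)^{1/2}\big(t(B')-t(B'+\{b\})\big)^{1/2}=0 .
\]

\emph{Property (T3).} This is a sparse form of a theorem of Conlon, Fox and Sudakov~\cite{cfs}, and we argue by convexity of the logarithm, as do Li and Szegedy~\cite{ls}. Let $j=|P_1|$ and $B=F[P_1\cup Q]$, and fix $\delta>0$. Give each good embedding $\phi$ of $B$ with $c(\phi P_1)\ge\delta$ the measure $W(\phi)c(\phi P_1)^{1-|Q|}$. By~\eqref{e:same} and $t(K_{1,j})=1$, the total measure $\rho$ satisfies $1-\delta-o(1)\le\rho\le1$.

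Normalise this to a probability measure, and let $\emptyset\ne I\subseteq Q$. Summing over the images of $Q$ gives the first inequality below. Summing over the images of $Q\setminus I$ and then of $P_1$ gives the second:
\[
\E\big[c(\phi P_1)^{-1}\big]\le1/\rho,\qquad\E\big[c(\phi P_1)^{|I|-1}c(\phi I)^{-j}\big]\le1/\rho .
\]
By Jensen's inequality, $\E\log c(\phi P_1)\ge\log\rho$ and $j\,\E\log c(\phi I)\ge|I|\log\rho$. Using~\eqref{e:product} and Jensen's inequality again,
\[
t(F)+o(1)\ge\rho\,\E\Big[c(\phi P_1)^{|Q|-1}\prod_{y\in P\setminus P_1}c(\phi N(y))\Big]\ge\rho^{k^2}.
\]
Now let $\delta\to0$.
\end{proof}

\subsection{Counting the cliques}
Let $F\in\cF_k$ have $v^\circ$ non-isolated vertices. Good embeddings are usable, and usability is unaffected by isolated vertices. So by~\eqref{e:weight}, the usable embeddings of $F$ have total mass at least $(b_Fx^{e(F)}-o(1))\mu$, where $b_F=\vartheta^{v^\circ-e(F)}t(F)$. For spanning stars we replace $b_F$ by $1$. Put $\Phi(y)=\sum_{F\in\cF_k}b_Fy^{e(F)}$.

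\begin{claim}\label{c:Phi}
$\Phi(y)\ge\zeta^*y$ for all $y>0$.
\end{claim}

\begin{proof}
We have $b_F\ge1$ for forests, $b_F=\vartheta$ if $e(F)=1$, and $b_F\ge\vartheta^{-e(F)}t(F)$ otherwise. Let $Z^{\rm c}=Z_k^*-Z^{\rm f}$. For $y\le x_0$, Theorem~\ref{t:avg} at the point $y/\vartheta$ gives
\[
\Phi(y)\ge Z^{\rm f}(y)+\kappa(\vartheta-1)y+Z^{\rm c}(y/\vartheta).
\]
The graphs counted by $Z^{\rm c}$ have at least four edges, and $(\kappa-1)x_0\le5/4$. So the derivative of $Z^{\rm c}$ on $[0,x_0]$ is at most $\kappa\sum_{j\ge3}(5/4)^j/j!<\kappa$. Hence $\Phi(y)\ge Z_k^*(y)\ge\zeta^*y$. For $y\ge x_0$, the function $\Phi(y)/y$ is non-decreasing by Lemma~\ref{l:forest}, since $\Phi-Z^{\rm f}$ has non-negative coefficients and no constant term.
\end{proof}

Since $\zeta^*x\mu\sim\theta h$, we contradict~\eqref{e:contra} once we show that
\begin{equation}\label{e:goal}
\E\nu\ge(\zeta^*x-o(1))\mu .
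\end{equation}
If $x>1/2$, apply Lemma~\ref{l:round}(ii) and Claim~\ref{c:load} to the graphs with at most two edges. This gives~\eqref{e:goal}, because
\[
1/x+\kappa+\tbinom\kappa2x\ge2+\kappa+\tfrac12\tbinom\kappa2\ge\kappa(1+1/\kappa)^\kappa\ge\zeta^* .
\]

Now let $x\le1/2$. Only the spanning stars remain to be treated. Let $\mathcal M$ be a maximal family of disjoint vertex pairs of codegree at least $pN/L'^2$.

\emph{Stars.} Multiply the mass of each star with centre $v$ by $(h/d(v))^{k-1}$. Before any restrictions, the resulting masses are $(1+o(1))kx^{k-1}\mu$ times the law of a star with a uniform centre and independent uniform neighbours as leaves. This law is at most twice the weight $W$. Since $t(K_{1,k-1})=1$, with probability $1-o(1)$ the star is a good embedding which was not discarded.

Remove the stars whose centre lies in $V(\mathcal M)$. Also remove those whose leaves have a second common neighbour outside $V(\mathcal M)$. The first $D+1\le k-2$ leaves have at most $L'$ common neighbours. So by the maximality of $\mathcal M$, the second removal affects a proportion of at most $L'\cdot pN/(L'^2h)=o(1)$. Now each set of leaves determines the centre. As $\mu\le2pN/\kappa$, the mass lost is at most
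\[
\frac{2|\mathcal M|}N\,kx^{k-1}\mu+o(\mu)\le\frac{p|\mathcal M|}3+o(\mu).
\]

\emph{Pairs.} For every pair in $\mathcal M$, spread mass $p$ uniformly over the $k$-sets consisting of the pair and $k-2$ of its common neighbours. Let $T$ be a $j$-set. We bound the mass of these $k$-sets that contain $T$, divided by $w(T)$, according to how $T$ meets their pair.
\begin{itemize}
\item If $T$ properly contains the pair, the ratio is at most $N^{o(1)}(Np^{(j-1)/2})^{-(j-2)}$.
\item If $T$ contains exactly one vertex of the pair, it is at most $N^{o(1)}\omega_j$, and $j\le k-1$.
\item If $T\neq\emptyset$ avoids the pair, then at most $pN\log N$ pairs are relevant. The ratio is at most $N^{o(1)}pN\omega_{j+1}$, and $j\le k-2$.
\end{itemize}
By~\eqref{e:omega2} and $Np^{(k-1)/2}=N^{\Omega(1)}$, all three bounds are $N^{-\Omega(1)}$.

Add up all these masses, multiply them by $1-o(1)$, and apply Lemma~\ref{l:round}(ii). By Claim~\ref{c:load} and the bounds above, all intersections contribute $o(\mu+p|\mathcal M|)$, with two possible exceptions. The first is two stars meeting exactly in their leaves, which no longer occurs. The second is two of the new sets meeting exactly in their pair, which contributes at most $p/2$ per pair. Therefore
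\[
\E\nu\ge(\Phi(x)-o(1))\mu+\big(1-\tfrac12-\tfrac13\big)p|\mathcal M| .
\]
Claim~\ref{c:Phi} now gives~\eqref{e:goal}, and Theorem~\ref{t:pack} is proved.\qed

\section{The non-extremal case}\label{s:nonext}

Call a vertex set $S$ of $G$ \emph{admissible} if every block of the complement of $G[S]$ has at most $s$ vertices. A subgraph of this complement with $v$ vertices and $c$ components has at most $\frac s2(v-c)$ edges. We first prove a deterministic form of Proposition~\ref{p:nonext}.

\begin{lemma}\label{l:det}
Under the hypotheses of Proposition~\ref{p:nonext}(i), $G$ has $\Omega(m)$ disjoint admissible $(q+1)$-sets. Under those of (ii), $V(G)$ has an $X$-conforming partition into admissible $q$-sets.
\end{lemma}

\begin{proof}
Sets of size at most $s$ are always admissible, so we may assume $q\ge s$ in (i) and $q>s$ in (ii). Write $q=as+b$ with $1\le b\le s$, and put $\sigma=s/q$. Any $a$ vertices have at least $(b/q-o(1))m$ common neighbours. If $b=s$, these span $\Omega(m^2)$ edges. Let $a'=a+1$ if $b<s$, and $a'=a+2$ if $b=s$. Then $G$ has $\Omega(m^{a'})$ copies of $K_{a'}$. By supersaturation~\cite{erdos}, it has $\Omega(m^{q+1})$ complete $a'$-partite subgraphs on $q+1$ vertices with classes of size at most $s$. This proves the first assertion.

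\emph{Absorption.} Given vertices $u,v$, there are likewise $\Omega(m^{a'})$ ordered copies of $K_{a'}$ whose first $a-1$ vertices are adjacent to both $u$ and $v$. Blow up these $a-1$ vertices to size $s$. Blow up the others to sizes $s-1,b$ if $b<s$, and to sizes $s-1,s-1,1$ if $b=s$. Supersaturation gives $\Omega(m^{q-1})$ sets $S$ of size $q-1$ such that $S\cup\{u\}$ and $S\cup\{v\}$ are admissible.

In particular, we can cover $X$ greedily by an $X$-conforming family of disjoint admissible $q$-sets. In the rest of the graph we set aside the set $U$ from Lemma~\ref{l:absorb}, for a small $\eta$. It remains to cover all but $\eta'm$ of the other vertices.

\emph{Almost covering.} Apply the degree form of the regularity lemma to these vertices, with a regularity parameter much smaller than $\eta'$. For constants $\eta\ll\delta\ll\xi\ll\gamma\ll1/q$ and $\sigma'=\sigma+\delta$, the reduced graph $R$ on $[\ell]$ has the following properties. Every vertex has fewer than $\sigma'\ell-1$ non-neighbours, and every set of at least $(\sigma-2\gamma)\ell$ vertices spans an edge.

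To each ordered clique $v_1,\dots,v_{a+1}$ of $R$, assign the probability vector with entries $s/q,\dots,s/q,b/q$ on these vertices. We claim that the uniform vector is a convex combination of such vectors. Given this, the embedding lemma lets us remove copies of $K_{s,\dots,s,b}$ greedily, in these proportions, until at most $\eta'm$ vertices are left.

By Farkas' lemma, it suffices to find, for every ordering of $V(R)$, a convex combination which gives each initial segment $[\theta\ell]$ weight at least $\theta$. Choose a clique $Q_0$ greedily, with $v_1=1$ and $v_{j+1}\le j\sigma'\ell$. For $i\in[a]$ choose $Q_i$ in the same way, except that $v_iv_{i+1}$ is an edge among the common neighbours of $v_1,\dots,v_{i-1}$ in $[(i\sigma-\gamma)\ell]$. Such an edge exists because there are at least $(\sigma-2\gamma)\ell$ of these common neighbours. Give $Q_1,\dots,Q_a$ the coefficient $\xi$ each, and $Q_0$ the coefficient $1-a\xi$.

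If $\theta\ge a\sigma'$, the segment has weight $1$. If $j\sigma-\gamma\le\theta\le j\sigma'$ for some $j\in[a]$, then each clique gives it weight at least $j\sigma$, and $Q_j$ gives at least $j\sigma+1/q$. The total is at least $j\sigma+\xi/q\ge\theta$. For all other $\theta$, the clique $Q_0$ alone contributes at least $(1-a\xi)(\theta+\gamma)\ge\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonext}]
Partition $V(G)$ randomly into clusters of prescribed sizes between $\log^2m$ and $3\log^2m$. In case (ii) take these sizes divisible by $q$. By bounded-difference inequalities, w.h.p.\ the following holds for every cluster $W$ and every vertex $v$. The proportions of $X$ and of the non-neighbourhood $\overline N(v)$ in $W$, and the proportion of pairs of $W$ which are edges inside $\overline N(v)$, differ by $o(1)$ from the corresponding proportions in $G$. We condition on this event.

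If $G$ is $q$-flexible with $q\ge s$, then so are the clusters, uniformly. Indeed, suppose that $S\subseteq W$ has at least $(s/q-\gamma')|W|$ vertices and spans fewer than $\gamma'|W|^2$ edges. Some $v\in S$ has $O(\gamma')|W|$ neighbours in $S$, so $\overline N(v)\cap W$ differs from $S$ in $O(\gamma')|W|$ vertices. Then $\overline N(v)$ has at least $(s/q-O(\gamma'))m$ vertices and spans $O(\gamma')m^2$ edges, which is impossible for small $\gamma'$.

Apply Lemma~\ref{l:det} in every cluster, and let $J$ consist of the non-edges of $G$ inside the chosen admissible sets. Let $J_0$ be a non-empty graph with $v$ vertices, none isolated, and $c$ components. If $J_0\subseteq J$, then $e(J_0)\le\frac s2(v-c)$ and each component of $J_0$ lies in one cluster. As $v\le2(v-c)$, we get
\[
\PP(J_0\subseteq J)\le2\Big(\frac m{\log^2m}\Big)^{c}\Big(\frac{3e\log^2m}m\Big)^{v}\le\Big(\frac{200\log^2m}m\Big)^{2e(J_0)/s}.
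\]
Since $\varphi<2/s$, Theorem~\ref{t:spread} completes the proof.
\end{proof}

\section{The construction}\label{s:constr}

\begin{lemma}\label{l:host}
Let $p=\Theta(N^{-\varphi})$. There is an $N$-vertex graph $\Gamma$ with all degrees $(1+o(1))\rho N$, where $\rho/p\to\infty$, which has the following properties.
\begin{enumerate}
\item Every $k$-vertex graph $F$ has $O(N^k\rho^{e(F)})$ embeddings into $\Gamma$, and at most $(1+o(1))N^k\rho^{e(F)}$ if $F$ is triangle-free.
\item Every $(k+1)$-vertex graph $F$ has $o(N^k\rho^{e(F)}p^{-k})$ embeddings into $\Gamma$.
\item If $k\in\{4,6\}$, then $\Gamma$ is $K_{k/2,k/2}$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\notin\{4,6\}$ take $K_N$. In the other cases it suffices to find such a graph on slightly more than $N$, but $(1+o(1))N$, vertices and to pass to a random $N$-subset. For $k=4$ take the incidence graph of a projective plane. Here $\rho=\Theta(N^{-1/2})$, and all subgraphs on at most five vertices are forests.

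For $k=6$ take a prime $q\equiv3\pmod4$ with $q^3\sim N$. Brown's graph~\cite{brown} joins $u,v\in\mathbb F_q^3$ when $|u-v|^2=1$. It is $(q^2-q)$-regular and $K_{3,3}$-free, so $\rho=1/q$, and any three vertices have at most two common neighbours. The common neighbours of two vertices lie in a plane, with no three on a line, so there are at most $q+2$ of them.

Hence $2$-degenerate graphs have at most $(1+o(1))N^6\rho^{e(F)}$ embeddings, and $3$-degenerate graphs have $O(N^6\rho^{e(F)})$. Every triangle-free graph on six vertices other than $K_{3,3}$ is $2$-degenerate. A $K_{3,3}$-free graph on six vertices which is not $3$-degenerate contains $K_5$ or equals $K_{2,2,2}$. There is no $K_5$ for $q>5$, since the Gram matrix of its four edge vectors at a vertex would have determinant $5/16\neq0$.

In a copy of $K_{2,2,2}$, the three diagonals are mutually orthogonal, and the differences of their midpoints are orthogonal to all three. If no diagonal has squared length $0$, then the midpoints coincide and all diagonals have squared length $2$. Either way, there are $O(q^5)$ choices for one diagonal, $O(q)$ for a third vertex and $O(1)$ for the rest. This gives $O(q^6)=O(N^6\rho^{12})$ copies and proves (i).

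Finally, a seventh vertex of degree $d\le6$ has $O(\max\{N\rho^d,1\})=O(N^2\rho^d)$ images. As $N^2=o(p^{-6})$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:constr}]
Let $Z=Z_k^*$ if $s\in\{3,5\}$, and $Z=Z_k$ otherwise. Let $x$ minimise $Z(x)/x$, and put $h=\lceil xpM\rceil$ and $N=M+h$. By the definition of $c$,
\[
\mu Z(x)=\big((1-\eps)^{\kappa-1}+o(1)\big)h .
\]
Fix $\eta\ll\eps$. Following Sah, Sawhney, Tidor and Zhao~\cite{sstz}, let $T$ be the graph on $[m]^{\ell m^2}$ in which two vertices are adjacent if they differ in every coordinate. It is regular of density $\theta=(1-1/m)^{\ell m^2}$. If $F$ has $\triangle$ triangles, the first three coefficients of its chromatic polynomial show that a random map $V(F)\to V(T)$ is a homomorphism with probability
\[
\theta^{e(F)}\big(1-\triangle m^{-2}+O(m^{-3})\big)^{\ell m^2}.
\]
Choose first $\ell$ and then $m$ to be large constants. For graphs on $k$ vertices, this probability is then at most $(1+\eta)\theta^{e(F)}$, and is an arbitrarily small multiple of $\theta^{e(F)}$ if $\triangle>0$.

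Colour the vertices of the graph $\Gamma$ from Lemma~\ref{l:host} independently by uniform vertices of $T$. Form $H$ by keeping each edge whose ends have adjacent colours independently with probability $(1+\eta)h/(\theta\rho N)$. By Chernoff's bound, w.h.p.\ $\delta(H)\ge h$.

Classify the cliques of $H\cup G_{N,p}$ by the graph formed by their edges in $H$. By Lemma~\ref{l:host}, the expected number of copies of $K_k$ is at most $(1+O(\eta))\mu Z(x)$, and that of $K_{k+1}$ is $o(\mu)$. By Markov's inequality we can fix $H$ with $\delta(H)\ge h$ for which these expectations, now taken over $G_{N,p}$ only, are at most $(1-\eps/2)h$ and $o(h)$. Lemma~\ref{l:round}(i) and Markov's inequality complete the proof.
\end{proof}

\end{document}
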